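\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fibering manifolds outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R10, 57R22, 19J10, 57S05}

\begin{document}

\begin{abstract}
Higher Whitehead torsion describes families of manifolds after crossing with a disk whose dimension grows with that of the base. We show that this growth is governed by the Euler characteristic. After crossing with a closed manifold of Euler characteristic zero, the dimension needed depends on the base only through its Lusternik--Schnirelmann category. This gives a fibering theorem for closed manifolds, with fixed fiber dimension, over spheres of all dimensions. For non-zero Euler characteristic there is no such bound, even when the $K$-theoretic obstructions vanish.
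\end{abstract}

\maketitle

\section{Introduction}

A map $f\colon M\to B$ of compact manifolds is said to \emph{fiber} if some map homotopic to it is a bundle projection. Over the circle, the obstructions for high-dimensional $M$ were found by Farrell \cite{Fa}. Over a general base there is a complete answer after stabilization. Dwyer--Weiss--Williams \cite{DWW} determined which fibrations are equivalent to bundles of compact manifolds. Steimle constructed a parametrized Whitehead torsion \cite{St1} and used it to decide whether $M\times D^j\to B$ fibers for some $j$ \cite{St2}.

To return from the stable theory to a finite value of $j$, one uses the concordance stable range \cite{Ig}. The resulting estimates for $j$ grow linearly with $\dim B$. They give no information if the fiber dimension is fixed and the base is large, which is the situation one meets in the higher homotopy groups of a given diffeomorphism group. The goal of this paper is to decide when the amount of stabilization can be chosen independently of $\dim B$.

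The answer is suggested by the product rule \cite[Theorem 5.1]{St1}: crossing with a manifold $P$ multiplies the torsion by the Euler characteristic $\chi(P)$. We will see that for $\chi(P)=0$, crossing with $P$ and with a disk of bounded dimension also removes the unstable obstructions. Denote by $\cat B$ the Lusternik--Schnirelmann category, normalized so that suspensions have category at most $1$. Put
\[L(c,m):=4(c+1)(2m+1)+5.\]
In the next four statements, \emph{$P$ is any closed connected smooth manifold with $\chi(P)=0$}, for instance $S^1$ or $S^3$.

\begin{thm}[Fiber smoothing]\label{A}
Let $E\to B$ be a fibration over a connected finite complex with $\cat B\le c$, whose fiber is dominated by a finite $m$-dimensional complex. Let $L\ge L(c,m)$. Then $E\times P\to B$ is fiber homotopy equivalent to a smooth bundle $W\subset B\times\RR^L\times P$ of compact manifolds of dimension $L+\dim P$.

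If the fiber is a connected $m$-dimensional finite simplicial complex $X$, then the fiber of $W$ is $Q\times P$, where $Q$ is a regular neighborhood of $X$ in $\RR^L$.
\end{thm}

The order of magnitude of $L(c,m)$ is optimal, see Remark \ref{sharp}. For closed manifolds we obtain:

\begin{thm}[Fibering]\label{B}
Let $f\colon M\to B$ be a map of closed connected smooth manifolds with $\cat B\le c$, whose homotopy fiber is dominated by a finite $m$-dimensional complex.
\begin{enumerate}
\item Suppose that $f$ lifts, up to homotopy, to an embedding $M\hookrightarrow B\times\RR^r$. Then $M\times S^j\times P\to B$ fibers smoothly for all $j\ge L(c,m)+(c+1)(r+m)$.
\item Conversely, if $M\times S^j\times P\to B$ fibers smoothly with fibers of dimension $d$, then such an embedding exists with $r=2d(c+1)$.
\end{enumerate}
\end{thm}

Thus over the spheres $S^k$, with $m$ and $\dim M-k$ fixed, the least possible values of $j$ and of $r$ bound each other linearly, uniformly in $k$. There is also a uniqueness statement. Denote by $T^v$ the vertical tangent bundle.

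\begin{thm}[Uniqueness]\label{C}
Let $E_0$ and $E_1$ be smooth bundles of closed $n$-manifolds, $n\ge1$, over a connected finite complex $B$ with $\cat B\le c$. Let $\varphi\colon E_0\to E_1$ be a fiber homotopy equivalence with $\varphi^*T^vE_1\oplus\RR^a\cong T^vE_0\oplus\RR^a$. If $j\ge4n(c+1)+a$, then $\varphi\times\id$ is fiber homotopic to a fiberwise diffeomorphism
\[E_0\times D^j\times P\xrightarrow{\ \cong\ }E_1\times D^j\times P.\]
\end{thm}

Taking $B$ to be a sphere gives information on one manifold in all degrees. Let $G(F)$ be the monoid of self-homotopy equivalences of $F$.

\begin{cor}\label{diff}
Let $F$ be a closed connected smooth $n$-manifold, $n\ge1$, and let $j\ge15n+12$. For every $k\ge1$ the following holds.
\begin{enumerate}
\item If the bundle defined by a class in $\pi_k\Diff(F)$ has a fiber homotopy trivialization covered by an isomorphism of vertical tangent bundles, then the class vanishes in $\pi_k\Diff(F\times S^j\times P)$.
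\item If $F$ is stably parallelizable, then the map $\pi_k\Diff(F\times S^j\times P)\to\pi_kG(F)$, given by restricting to $F$ and projecting to $F$, is surjective.
\end{enumerate}
\end{cor}

One might expect that the only role of $P$ is to kill $K$-theoretic obstructions, so that it could be omitted when these vanish. This is false.

\begin{thm}\label{D}
Let $P$ be a closed connected smooth manifold with $\chi(P)\ne0$, for instance a point. There are $\varepsilon>0$ and fibrations $E_i\to B_i$ with fiber $\RP^5\vee S^2$, over finite complexes which are suspensions, such that:
\begin{enumerate}
\item Each $E_i$ is fiber homotopy equivalent to a smooth bundle of compact manifolds.
\item The least fiber dimension $d_i$ of a bundle of compact topological manifolds which is fiber homotopy equivalent to $E_i\times P$ satisfies $d_i\to\infty$ and $d_i\ge\varepsilon\dim B_i$.
\end{enumerate}
The $B_i$ may be taken to be spheres if the last inequality is replaced by $d_i\ge\varepsilon\log\dim B_i$.
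\end{thm}

So, over suspensions, a bound independent of the base exists if and only if $\chi(P)=0$. It also follows that no bounded number of stabilizations makes the higher Whitehead torsion a complete invariant. Let $\calH$ denote the space of topological $h$-cobordisms.

\begin{cor}\label{E}
There is a closed manifold $Y$ such that, for every $j$, some class in $\pi_*\calH(Y)$ is stably trivial but non-zero in $\pi_*\calH(Y\times I^j)$.
\end{cor}

These results do not solve the fibering problem for $M$ itself. Also, we do not know whether the logarithmic bound in Theorem \ref{D} is sharp.

Without the bound on $L$, the existence of a compact smooth model for $E\times P$ is known, at least for homotopy finite fibers. It is due to Casson--Gottlieb \cite{CG} if $P$ is a large torus. For general $P$ it was deduced from \cite{DWW} in \cite[Corollary 5.2.5]{WW} and \cite[Theorem H]{KW}. For $B$ a point, Theorem \ref{C} amounts to Mazur's stable equivalence theorem \cite{Mz} together with the classical product formula.

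Our proofs of Theorems \ref{A}--\ref{C} use neither $K$-theory nor a stability theorem. We realize $E\times P$ as the attractor of a vertical flow, and the bundle structure then comes from Ehresmann's theorem. The older ideas used here are Mather's telescope argument \cite{Ma} and the level sets of Lyapunov functions \cite{Wi}. Theorem \ref{D} rests on an unstable form of Dold's fixed point transfer \cite{Do74,Do76}.

\subsection*{Organization of the work}
Section \ref{models} replaces a fibration by an open subset of $B\times\RR^L$, with $L$ bounded in terms of $c$ and $m$. Section \ref{attr} contains the dynamical construction, which is an unstable version of the product rule. Theorems \ref{A}--\ref{C} are deduced in section \ref{fib}. In section \ref{obs} we define the unstable obstruction and prove Theorem \ref{D}. An appendix supplies the input from homotopy theory.

\section{Euclidean models for fibrations}\label{models}

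All fibrations are Hurewicz fibrations. We write $U_b$ for the fiber over $b$ of a space $U$ over $B$.

\begin{defn}
A \emph{Euclidean domination of rank $N$} of $E\to B$ consists of an open set $U\subset B\times\RR^N$ and fiberwise maps $s\colon E\to U$ and $r\colon U\to E$, such that $rs$ is fiber homotopic to the identity and $s(E)$ is relatively compact in $U$.
\end{defn}

\begin{lem}\label{retr}
Let $p\colon E\to B$ be a fibration over a finite complex or a closed manifold, with $E$ a metrizable ANR. If $E$ is embedded over $B$ as a closed subset of $B\times H$, with $H$ a normed space, then it is a fiberwise neighborhood retract.
\end{lem}

\begin{proof}
Choose any neighborhood retraction $\rho_0$. Near $E$, the points $p\rho_0(b,h)$ and $b$ are close. Since $B$ is locally equiconnected, they are joined by a path which depends continuously on them and is constant if they agree. Transport $\rho_0(b,h)$ along this path using a regular lifting function, which exists since $B$ is metrizable.
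\end{proof}

For the rest of this section, $B$ is a closed smooth manifold. We suppose that $p\colon E\to B$ is fiber homotopy trivial over each set of an open cover $B_0,\dots,B_c$, and that its fiber is dominated by a finite $m$-dimensional complex. Put $N:=(c+1)(2m+1)$.

\begin{lem}\label{dom}
$E$ has a Euclidean domination of rank $N$.
\end{lem}

\begin{proof}
The space $E$ is homotopy equivalent to a metric simplicial complex. Passing to the mapping path fibration of the latter, we may assume that $E$ is a metrizable ANR. Embed $E$ as a closed subset of $B\times H$, and let $\rho\colon\mathcal O\to E$ be a fiberwise neighborhood retraction.

Let $K\subset\RR^{2m+1}$ be a compact polyhedron dominating the fiber, and let $O$ be an open neighborhood which retracts onto $K$. Over $B_i$ there are fiberwise maps
\[(p,s_i)\colon E|_{B_i}\to B_i\times K,\qquad r_i\colon B_i\times O\to E|_{B_i},\]
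and a fiber homotopy $H_i$ from the identity to their composite. Choose a partition of unity $\lambda_i$ with supports $A_i\subset B_i$. Choose functions $\mu_i\colon B\to[0,1]$, supported in $B_i$ and equal to $1$ on $A_i$. Define
\[h_i(e):=H_i(e,\mu_i(pe)),\qquad\sigma_i(e):=\mu_i(pe)\cdot s_i(h_{i-1}\cdots h_0e),\]
extended by the identity and by zero outside $B_i$. The map $h:=h_c\cdots h_0$ is fiber homotopic to the identity. With $R_i:=h_c\cdots h_{i+1}r_i$ we have
\begin{equation}\label{agree}
R_i(pe,\sigma_ie)=h(e)\qquad\text{whenever }pe\in A_i.
\end{equation}

Let $s:=(p,\sigma_0,\dots,\sigma_c)\colon E\to B\times\RR^N$. The closure of $s(E)$ is compact. It lies in the open set
\[U':=\{(b,x_0,\dots,x_c)\mid x_i\in O\text{ whenever }b\in A_i\}.\]
Define $R\colon U'\to B\times H$ by the fiberwise convex combination $\sum\lambda_i(b)R_i(b,x_i)$. By \eqref{agree} we have $Rs=h$. Since $E$ is closed, $R$ maps the closure of $s(E)$ into $E$. So we may take $U:=R^{-1}(\mathcal O)$ and $r:=\rho R$.
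\end{proof}

\begin{lem}\label{tel}
There are an open set $U_1\subset B\times\RR^{2N+1}$ and a fiber homotopy equivalence $E\to U_1$ whose image is relatively compact in $U_1$.
\end{lem}

\begin{proof}
Let $(U,s,r)$ be as in Lemma \ref{dom} and put $u:=sr$. Choose $\varepsilon>0$ such that $U$ contains the fiberwise $\varepsilon$-neighborhood of $u(U)$. Write the points of $B\times\RR^{2N+1}$ as $(b,x_0,x_1,t)$, and read the index of $x$ modulo $2$. Let $U_1$ be the union, over $i\ge0$, of the open sets
\begin{align*}
S_i&:=\{\,i<t<i+1,\ x_i\in U_b\,\},\\
T_i&:=\{\,|t-(i+1)|<\tfrac12,\ x_i\in U_b,\ |x_{i+1}-u_b(x_i)|<\varepsilon\,\}.
\end{align*}
The only intersections among them are $S_i\cap T_i$ and $T_i\cap S_{i+1}$. Projection to $(b,x_i)$ identifies $S_i$, $T_i$ and these two intersections with $U$, up to fiber homotopy. The inclusion $T_i\cap S_{i+1}\subset S_{i+1}$ then becomes $u$, and the other inclusions become the identity.

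Hence $U_1$ is fiber homotopy equivalent to the fiberwise mapping telescope of $sr$. This is equivalent to the telescope of $rs\simeq\id$, and thus to $E$. The equivalence is given by $e\mapsto(s(e),0,\frac12)$.
\end{proof}

\begin{defn}
A \emph{compression} of a submersion $V\to B$ is a smooth family of fiberwise open embeddings $\zeta_t\colon V\to V$, $t\in[0,1]$, such that $\zeta_0=\id$ and $\zeta_1(V)$ is relatively compact in $V$.
\end{defn}

If $V$ has a compression, then so does the total space of any vector bundle over $V$. Indeed, one first shrinks the fibers into the unit disks, and then covers $\zeta_t$ by parallel transport.

\begin{prop}\label{compr}
$E$ is fiber homotopy equivalent to an open set $V_0\subset B\times\RR^{4N+2}$ which has a compression.
\end{prop}

\begin{proof}
Write $U$ for the set $U_1$ of Lemma \ref{tel}. Identifying $\RR^{2N+1}$ with a ball, we may assume that the fibers $U_b$ have diameter at most $1$. By the lemma there is a fiber homotopy $g_t\colon U\to U$ with $g_0=\id$ and $g_1(U)$ relatively compact. We may take it to be smooth. Let
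\[V_0:=\{(b,x,y)\mid\text{the segment }[x,y]\text{ lies in }U_b\}.\]
This set is open and deforms fiberwise onto the diagonal, which is a copy of $U$.

From now on we suppress $b$. Given a fiberwise map $g\colon U\to U$ and smooth functions $\delta,\delta'\colon U\to(0,1]$, consider the map $(x,y)\mapsto(x',y')$ with
\begin{equation}\label{squeeze}
x':=g(y)+\delta(y)(x-y),\qquad y':=x'+\delta'(x')(y-x').
\end{equation}
It is a composite of two steps, each of which changes one variable by an invertible affine map depending on the other. So it is an open embedding of $V_0$, provided that $x'$ always lies in $U$.

Let $K\subset U$ be a compact neighborhood of the closure of $g_1(U)$. Choose $\delta$ so small that the closed $\delta(y)$-ball about $g_t(y)$ lies in $U$ for all $t$, and in $K$ for $t=1$. Choose $\delta'$ so small that the closed $\delta'(x)$-ball about $x$ lies in $U$.

The compression has two stages. First take $g=\id$ in \eqref{squeeze}, and deform the two functions linearly from the constant $1$ to $\delta$ and $\delta'$. This starts at the identity. It stays in $V_0$, since $x'$ and $y'$ lie on $[x,y]$. Then let $g$ run through $g_t$. This stays in $V_0$ by the choice of $\delta$ and $\delta'$. The final image lies in the compact subset $\{x'\in K,\ |y'-x'|\le\delta'(x')\}$ of $V_0$.
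\end{proof}

\section{Attractors and the product rule}\label{attr}

In this section $B$ is a closed smooth manifold, and the total spaces of submersions have no boundary.

\begin{defn}
Let $Z\to B$ be a submersion. A vertical vector field $\Xi$ on $Z$ is \emph{dissipative} if its flow $\phi_t$ exists for all $t\ge0$, and if there are a compact set $K\subset Z$ and $t_0>0$ such that every orbit segment of length $t_0$ meets $K$.

A \emph{core} of $\Xi$ is a compact codimension zero submanifold $W\subset Z$ which contains $\phi_t(Z)$ for all large $t$, and along whose boundary $\Xi$ points strictly inwards.
\end{defn}

\begin{lem}\label{core}
A dissipative vector field has a core, and any two cores are fiberwise isotopic. For every core $W$, the map $W\to B$ is a smooth bundle and the inclusion $W\subset Z$ is a fiber homotopy equivalence.
\end{lem}

\begin{proof}
The compact set $A:=\phi_{[0,t_0]}(K)$ contains $\phi_t(Z)$ for all $t\ge t_0$. In particular it is forward invariant. Choose a smooth function $\varrho\ge0$ with zero set $A$, and put
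\[\Lambda(z):=\int_0^{t_0}\varrho(\phi_tz)\,dt.\]
Then $\Lambda$ has zero set $A$, and $\Xi\Lambda=-\varrho$. Let $C$ be a compact neighborhood of $A$, and let $\varepsilon>0$ be smaller than all values of $\Lambda$ on the frontier of $C$. Then $C\cap\{\Lambda\le\varepsilon\}$ is a core.

Since $K$ may be enlarged, any two cores lie in the interior of a third one. If $W\subset\inte W'$ are cores, then the backward orbit of a point outside $\inte W$ must leave $W'$. Hence the flow identifies $W'-\inte W$ fiberwise with $\partial W'\times[0,1]$.

Let $W$ be a core. As $\Xi$ is vertical and transverse to $\partial W$, both $W\to B$ and $\partial W\to B$ are submersions. They are proper, so Ehresmann's theorem applies. Finally, $W$ is forward invariant, so for large $t$ the map $\phi_t\colon Z\to W$ is a fiber homotopy inverse of the inclusion.
\end{proof}

\begin{prop}[Unstable product rule]\label{prod}
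Let $V\to B$ be a submersion with a compression, and let $P$ be closed and connected with $\chi(P)=0$. There is a compact codimension zero submanifold $W\subset V\times P$ with the following properties.
\begin{enumerate}
\item $W\to B$ is a smooth bundle, and $W\subset V\times P$ is a fiber homotopy equivalence.
\item Let $B'$ be either $B$ or a point. If $V\to B'$ is the interior of a smooth bundle $\bar V\to B'$ of compact manifolds, then $W$ is isotopic over $B'$ to the copy of $\bar V\times P$ obtained by removing an open collar.
\item The analogue of (2) holds for each fiber $W_b\subset V_b\times P$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a nowhere vanishing vector field $\xi$ on $P$. There is a finite disjoint union $D$ of closed disks, transverse to $\xi$, whose interior meets every forward orbit. To see this, take finitely many transversal disks with the last property. Cut them into small overlapping subdisks, and push these, one after the other, a little along the flow until they are disjoint. This is possible because a compact orbit segment meets a compact transversal in only finitely many points.

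After slowing down $\xi$, we may assume that its flow embeds $D\times[-1,5]$ into $P$, with coordinates $(z,s)$ and $\xi=\partial_s$. By compactness there is a compact set $D'\subset\inte D$ which meets all orbit segments of some fixed length.

Let $\beta\colon D\to[0,1]$ be smooth, equal to $1$ on $D'$ and to $0$ near $\partial D$. Let $\kappa\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On the box $\Box:=D\times[0,1]$ put $\theta(z,s):=\beta(z)\kappa(s)$. Consider the open subset
\[Z:=\{(v,y)\in V\times P\mid y\notin\Box\ \text{ or }\ v\in\zeta_{\theta(y)}(V)\}.\]
Over $\Box$, define $\Xi$ as the image of $\partial_s$ under $(v,y)\mapsto(\zeta_{\theta(y)}v,y)$. Elsewhere put $\Xi:=\xi$. The two definitions agree near $\partial\Box$.

The field $\Xi$ is vertical over $B$, covers $\xi$, and its flow exists for all positive times. An orbit which enters the box at $(v,z,0)$, with $z\in D'$, leaves it at $(\zeta_1v,z,1)$. It then meets the compact set
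\[K_1:=\overline{\zeta_1(V)}\times D'\times\{2\}\subset Z.\]
So $\Xi$ is dissipative. Let $W$ be a core.

(1) By Lemma \ref{core} it remains to show that $Z\subset V\times P$ is a fiber homotopy equivalence over $B$. Cover $P$ by
\[P_0:=P-(\operatorname{supp}\beta\times\{1\}),\qquad P_1:=\inte D\times(1-\eta,1+\eta),\]
with $\eta$ small. On $P_0$ the extension of $\theta$ by zero is continuous. So $Z|_{P_0}$ is the image of an embedding which is isotopic, over $B\times P_0$, to the identity of $V\times P_0$. Hence the inclusion is an equivalence over $P_0$ and over $P_0\cap P_1$. Over $P_1$, increasing $s$ deforms both spaces onto their common part $\{s\ge1+\eta/2\}$. The claim follows from the gluing lemma for homotopy equivalences.

(2) Let $w$ be a vector field on $\bar V$, vertical over $B'$, which points strictly inwards along the boundary. Denote its flow by $\psi_t$. Let $\gamma\colon P\to[0,1]$ be smooth, supported in $\inte D\times(2,5)$ and equal to $1$ on $D'\times[3,4]$. We deform the pair $(Z,\Xi)$ in three steps.
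\begin{itemize}
\item Add $\sigma\gamma w$ to $\Xi$, where $\sigma$ goes from $0$ to $1$. All orbits still meet $K_1$ within bounded time.
\item Scale $\beta$ down to zero. During this step all orbits meet the compact set $K_2:=\psi_1(\bar V)\times D'\times\{4\}$ within bounded time. At the end, $Z=V\times P$ and the field is $\xi+\gamma w$.
\item Deform $\gamma$ linearly to the constant $1$. All orbits still meet $K_2$ within bounded time.
\end{itemize}
The final field $\xi+w$ has the core $\psi_1(\bar V)\times P$. Running through this deformation forwards and backwards gives a dissipative field on an open subset of $V\times P\times S^1$, vertical over $B'\times S^1$. A core of it is a bundle over $B'\times S^1$, and its slices over the points of $S^1$ are cores of the individual fields. So (2) follows from the uniqueness of cores.

(3) The construction commutes with restriction to a point of $B$.
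\end{proof}

\section{Fiber smoothing and fibering}\label{fib}

We need to recognize the interiors of regular neighborhoods. We use Siebenmann's open collar theorem \cite{Si}. It states that a connected smooth manifold $Y$ of dimension at least $5$ with compact boundary is diffeomorphic to $\partial Y\times[0,\infty)$, provided that $\partial Y\subset Y$ is a homotopy equivalence, that $\pi_1$ is stable at infinity, and that $\pi_1(\infty)\to\pi_1(Y)$ is an isomorphism.

\begin{lem}\label{collar}
Let $V=V_0\times\RR^3$ be a connected manifold of dimension at least $6$. Let $C\subset V$ be a smooth regular neighborhood of a compact polyhedron of codimension at least $3$. If $C\subset V$ is a homotopy equivalence, then $V-\inte C\cong\partial C\times[0,\infty)$.
\end{lem}

\begin{proof}
By general position, the inclusions $\partial C\subset C$ and $V-\inte C\subset V$ are isomorphisms on $\pi_1$. By excision in the universal cover, $\partial C\subset V-\inte C$ is then a homotopy equivalence. The complements of the sets $K\times D^3$, with $K\subset V_0$ compact and $D^3$ a large disk, form a cofinal system of neighborhoods of infinity. They are homotopy equivalent to the complements of the sets $K\times0$, which have codimension $3$. So they are connected, and their fundamental groups map isomorphically to $\pi_1V$.
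\end{proof}

A finite complex $B$ is a retract of a closed smooth manifold, namely of the double of a neighborhood in Euclidean space. A fibration or bundle which is trivial over $c+1$ open sets keeps this property when pulled back along the retraction. In Theorems \ref{A} and \ref{C} this property is the only consequence of $\cat B\le c$ that we use. So we may assume there that $B$ is a closed manifold.

\begin{proof}[Proof of Theorem \ref{A}]
Let $V_0$ be as in Proposition \ref{compr}, and put $V:=V_0\times\RR^{L-4N-2}$. The second factor has dimension at least $3$. Proposition \ref{prod}(1) gives $W$.

If the fiber is $X$, represent the equivalence $X\to V_b\subset\RR^L$ by a PL embedding. As $L\ge2m+2$, this embedding is unique up to isotopy in $\RR^L$. By Lemma \ref{collar}, $V_b$ is diffeomorphic to the interior of its regular neighborhood $Q$. By Proposition \ref{prod}(3) we have $W_b\cong Q\times P$, compatibly with the equivalences to $X\times P$.
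\end{proof}

We will twice use the following remark. Let $E\to B$ be a smooth bundle of closed $d$-manifolds, $d\geq 1$, which is trivial over $c+1$ open sets. Then $E$ embeds over $B$ into $B\times\RR^{2d(c+1)}$: embed the fiber into $\RR^{2d}$, and multiply the resulting $c+1$ local embeddings by a partition of unity.

\begin{proof}[Proof of Theorem \ref{B}]
Part (2) follows from this remark by restricting the embedding to a copy of $M$.

For (1), let $(f,e)\colon M\to B\times\RR^r$ be an embedding, with normal bundle $\nu$. The homotopy fiber of $f$ is a Poincar\'e space of formal dimension $\dim M-\dim B$ \cite{Kl}. So this number is non-negative, and $\nu$ has rank at most $r$.

Cover $B$ by $c+1$ open sets $B_i$ whose inclusions are nullhomotopic. The inclusion $f^{-1}(B_i)\subset M$ factors up to homotopy through the homotopy fiber, hence through an $m$-dimensional complex. So over $f^{-1}(B_i)$ the bundle $\nu$ embeds into a trivial bundle of rank $r+m$. Put
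\[L:=L(c,m),\qquad a:=j+1-L\ \ge\ (c+1)(r+m).\]
Using a partition of unity, we find a vector bundle $\eta$ over $M$ with $\nu\oplus\eta\cong\RR^a$.

Apply Proposition \ref{compr} to the fibration associated with $f$. This gives an open set $V=V_0\times\RR^3\subset B\times\RR^L$ with a compression, and a smooth homotopy equivalence $g\colon M\to V$ over $B$. Choose a bundle $\eta'$ over $V$, pulled back from $V_0$, with $g^*\eta'\cong\eta$. Let $V^+$ be the total space of $\eta'\oplus\RR^r$. It has a compression over $B$.

The map $(g,0,e)\colon M\to V^+$ is an embedding and a homotopy equivalence. Its image in $V\times\RR^r\subset B\times\RR^L\times\RR^r$ is a graph over the image of $(f,e)$. So its normal bundle in $V^+$ is
\[\nu\oplus\RR^L\oplus\eta\cong\RR^{j+1}.\]
By Lemma \ref{collar}, $V^+$ is diffeomorphic to the interior of $M\times D^{j+1}$.

Now apply Proposition \ref{prod} to $V^+$. By part (1), $W\to B$ is a smooth bundle. By part (2), with $B'$ a point, $W\cong M\times D^{j+1}\times P$, and the bundle projection is homotopic to the map given by $f$. The boundary $\partial W\cong M\times S^j\times P$ is the required bundle of closed manifolds.
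\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $r:=2n(c+1)$ and choose maps $e_i\colon E_i\to\RR^r$ which embed each fiber into a small ball. Write $\RR^j=\RR^{j-r}\times\RR^r$, so that $j-r\ge r+a$. We may assume that $\varphi$ is smooth.

The fiberwise embedding $(\varphi,e_0)\colon E_0\to E_1\times\RR^{j-r}$ has normal bundle
\[\varphi^*T^vE_1\oplus\nu(e_0)\oplus\RR^{j-2r},\]
which is trivial by assumption. Take a tubular neighborhood, and multiply it by a small disk in $\RR^r$. We get a fiberwise embedding $\alpha\colon E_0\times D^j\to E_1\times\inte D^j$ which preserves the locus where the last $r$ coordinates vanish. A fiber homotopy inverse of $\varphi$ gives a similar embedding $\beta$ in the other direction.

The restriction of $\beta\alpha$ to the zero section has the form $(k,0)$, where $k$ is fiber homotopic to the zero section. It is even fiberwise isotopic to the zero section: deform the last coordinate linearly from $0$ to $e_0$, then perform the homotopy of $k$, and then deform $e_0$ back to $0$. By isotopy extension and the uniqueness of tubular neighborhoods, the complement of the image of $\beta\alpha$ is a fiberwise collar. The same holds for $\alpha\beta$.

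As in \cite{Mz}, it follows that the union $V$ of the sequence
\[E_0\times D^j\xrightarrow{\alpha}E_1\times D^j\xrightarrow{\beta}E_0\times D^j\xrightarrow{\alpha}\cdots\]
is fiberwise diffeomorphic both to $E_0\times\inte D^j$ and to $E_1\times\inte D^j$. In particular $V$ has a compression. By Proposition \ref{prod}(2), with $B'=B$, the same bundle $W$ is isomorphic to $E_0\times D^j\times P$ and to $E_1\times D^j\times P$. The resulting isomorphism is fiber homotopic to $\alpha\times\id_P$, hence to $\varphi\times\id$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}]
Part (1) is Theorem \ref{C} for $B=S^{k+1}$, restricted to the boundary. For part (2), apply Theorem \ref{A} to the fibration over $S^{k+1}$ with a given clutching class, taking $L=n+j+1\ge L(1,n)$. Here $Q=F\times D^{j+1}$. Restrict the clutching map of $W$ to the boundary.
\end{proof}

\begin{rem}\label{sharp}
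For $m\ge2$, the construction in Theorem \ref{A} cannot work with $L<(c+1)m$. More precisely, there are examples with no $W\subset B\times\RR^L\times P$ whose equivalence to $E\times P$ respects the projection to $P$ up to homotopy.

Let $B$ be the $c$-th stage of Milnor's construction of $BSO(m)$, so that $\cat B\le c$. Let $\gamma$ be the universal bundle and $E:=S(\gamma\oplus\RR)$. The mod $2$ spectral sequence of Milnor's filtration collapses, so the monomials of length at most $c$ in $w_2,\dots,w_m$ are linearly independent on $B$, and the longer ones vanish. Hence $\bar w_{cm}(\gamma)=w_m^c\ne0$.

Pull back to a closed base, and let $g\colon E\times P\to W$ be such an equivalence. The Gysin map $g_!$ is an isomorphism onto $H^*(W,\partial W;\ZZ/2)$, of degree $L-m$. Wu's formula gives $\mathrm{Sq}\,g_!(1)=g_!(\bar w(\gamma))$. Thus $\mathrm{Sq}^{cm}$ is non-zero on a class of degree $L-m$.
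\end{rem}

\section{An unstable obstruction}\label{obs}

A deck transformation of a bundle of compact manifolds has no fixed points. We will show that the resulting vanishing of the fixed point transfer takes place after a number of suspensions which is bounded in terms of the fiber dimension.

\subsection{The unstable fixed point transfer}
Let $B$ be a finite complex and let $U\subset B\times\RR^N$ be open. Let $f\colon U\to B\times\RR^N$ be a fiberwise map with compact fixed point set, and let $y$ be a map from a neighborhood of this set to $S^5$. Choose a small compact neighborhood $C$ of the fixed point set, and $\varepsilon>0$ with $|x-f_b(x)|>\varepsilon$ on the frontier of $C$. Identify $S^N$ in the target with $\RR^N/\{|v|\ge\varepsilon\}$, and define
\[\tr(f,y)\colon B_+\wedge S^N\to S^N\wedge S^5,\qquad(b,x)\mapsto(x-f_b(x))\wedge y(b,x)\]
on $C$. All other points go to the base point. The homotopy class of this map depends only on the germs of $f$ and $y$ at the fixed point set. It is invariant under homotopies with compact total fixed point set, and natural under pull-back. Stably it is Dold's transfer \cite{Do76}, composed with $y$.

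Now let $E\to B$ be a fibration with a fiberwise self-map $T$ and a map $y\colon E\to S^5$. A Euclidean domination $(U,s,r)$ gives a class $\tr(sTr,yr)$.

\begin{lem}\label{comm}
Let $\tr$ and $\tr'$ be the classes given by two Euclidean dominations, of ranks $N$ and $N'$. Then $\Sigma^{N'}\tr\simeq\Sigma^N\tr'$, up to a permutation of the sphere coordinates.
\end{lem}

\begin{proof}
This is Dold's proof of commutativity \cite{Do74}, keeping track of dimensions. Put $g:=sr'\colon U'\to U$ and $g':=s'Tr\colon U\to U'$. We have $gg'\simeq sTr$ and $g'g\simeq s'Tr'$, through homotopies with relatively compact image.

On $U\times_BU'$ consider $F(x,x'):=(gx',g'x)$. The linear homotopy from $F$ to $(gg'x,g'x)$ does not change the fixed point set. The latter map is defined on $U\times\RR^{N'}$, where it is homotopic to $(gg'x,0)$ with compact total fixed point set. Hence
\[\tr(F,\,yr\circ\mathrm{pr}_1)\simeq\Sigma^{N'}\tr.\]
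In the same way, $\tr(F,\,yr'\circ\mathrm{pr}_2)$ agrees with $\Sigma^N\tr'$ up to a permutation. Near the fixed point set of $F$, the segment from $x$ to $gx'=sr'x'$ lies in $U$. Together with $rs\simeq\id$, this gives a homotopy $yr\circ\mathrm{pr}_1\simeq yr'\circ\mathrm{pr}_2$ there.
\end{proof}

\begin{cor}\label{vanish}
Let $B$ be a suspension. Let $\tilde E\to E$ be a double cover with deck transformation $T$, and let $y\colon\tilde E\to S^5$ be a map. Suppose that $E$ is fiber homotopy equivalent to a bundle of compact topological $d$-manifolds. Then $\Sigma^{4d+2}\tr\simeq0$ for every Euclidean domination of $\tilde E$.
\end{cor}

\begin{proof}
We may assume that $E$ is such a bundle. The fiber of $\tilde E$ embeds into $\RR^{2d+1}$, and $\tilde E$ is trivial over two open sets. So it embeds fiberwise into $B\times\RR^{4d+2}$. By Lemma \ref{retr} this gives a Euclidean domination in which $s'$ is the inclusion and $r'$ is a retraction. The map $s'Tr'$ has no fixed points, so $\tr'$ is trivial.
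\end{proof}

\subsection{A fibration over $S^5$}
Let $X:=\RP^5\vee S^2$. Let $\iota\in\pi_5X$ be the class of the covering $S^5\to\RP^5$. Let $\iota_+\in\pi_2X$ be the inclusion, and let $\iota_-$ be its translate under the generator of $\pi_1X$.

Define a map $S^4\times X\to X$ as follows. On $S^4\times\RP^5$ it is the projection. On $S^4\times S^2$ it is the projection, modified on the top cell by the Whitehead product $[\iota,\iota_-]$. This is a map $S^4\to G(X)$, and we let $E\to S^5$ be the fibration which has it as its clutching map. If $\iota_B$ denotes the class of the base sphere, then
\[E\simeq\bigl((S^5\times\RP^5)\vee S^2\bigr)\cup e^7,\]
with attaching map $\pm[\iota_B,\iota_+]\pm[\iota,\iota_-]$. In particular, the projection $S^5\times\RP^5\to\RP^5$ extends over $E$. On universal covers it induces a map $y\colon\tilde E\to S^5$ with $yT=-y$.

Let $P$ be a closed connected manifold. We consider $\tilde E\times P$ with the self-map $T\times\id$ and the map $y\circ\mathrm{pr}_1$. Fix a Euclidean domination of it, of some rank $N_0$, in which $s$ is a fiber homotopy equivalence (Lemma \ref{tel}). The restriction of $\tr$ to the bottom cell of $S^5_+\wedge S^{N_0}$ is nullhomotopic. So $\tr$ factors through a map $S^{N_0+5}\to S^{N_0+5}$, whose degree we call $\delta$.

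\begin{lem}\label{degree}
$\delta=\pm2\chi(P)$.
\end{lem}

\begin{proof}
We use rational cohomology. Let $\sigma\in H^5(\tilde E)$ be the generator coming from the base, and let $x\in H^5(\tilde E)$ be the pull-back of the generator along $y$. Let $u_\pm\in H^2(\tilde E)$ be dual to $\iota_\pm$. Then $H^*(\tilde E)$ is a free module over the cohomology of the base, with basis $1,x,u_+,u_-$.

Dold's Lefschetz trace formula \cite[\S6]{Do76} applies to such free modules. It says that the transfer of a class $x$ is the graded trace, over the cohomology of the base, of the map $v\mapsto x\cdot T^*v$. Thus $\delta\sigma$ is, up to sign, this trace on $H^*(\tilde E\times P)$. It equals $\chi(P)$ times the trace on $H^*(\tilde E)$.

We have $T^*\sigma=\sigma$, $T^*x=x$, $T^*u_\pm=u_\mp$ and $x^2=0$. The two $7$-cells of $\tilde E$ are attached along $\pm[\iota_B,\iota_+]\pm[\iota,\iota_-]$ and along its translate. Hence $xu_-=\epsilon\,\sigma u_+$ for some sign $\epsilon$. Applying $T^*$ gives $xu_+=\epsilon\,\sigma u_-$. So the map in question is given by
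\[1\mapsto x,\qquad x\mapsto0,\qquad u_\pm\mapsto\epsilon\,\sigma u_\pm,\]
and its trace is $2\epsilon\sigma$.
\end{proof}

\subsection{Pull-back along stably trivial maps}
For a based map $z\colon K\to S^3$ from a connected finite complex, denote by $E_z\to\Sigma^2K$ the pull-back of $E$ along $\Sigma^2z$.

\begin{lem}\label{lower}
If $E_z\times P$ is fiber homotopy equivalent to a bundle of compact topological $d$-manifolds, then $\delta\cdot\Sigma^{N_0+4d+4}z=0$.
\end{lem}

\begin{proof}
Pull back the chosen domination. By naturality, its class $\tr$ is the composite
\[(\Sigma^2K)_+\wedge S^{N_0}\longrightarrow\Sigma^{N_0+2}K\xrightarrow{\ \Sigma^{N_0+2}z\ }S^{N_0+5}\xrightarrow{\ \delta\ }S^{N_0+5}.\]
By Corollary \ref{vanish}, its $(4d+2)$-fold suspension is nullhomotopic. The first map collapses a retract, so it may be omitted. Since $\Sigma^{N_0+2}z$ is a suspension, composing it with a map of degree $\delta$ multiplies it by $\delta$.
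\end{proof}

\begin{lem}\label{smoothable}
If $z$ is stably trivial, then $E_z$ is fiber homotopy equivalent to a smooth bundle of compact manifolds.
\end{lem}

\begin{proof}
We use the smooth converse Riemann--Roch theorem \cite[\S12]{DWW}. A fibration with homotopy finite base and fibers has such a model if and only if its parametrized $A$-theory characteristic maps to zero in the group of homotopy classes of sections of the fiberwise smooth Whitehead space. This obstruction is natural under pull-back.

For $E$ it is a class $o\in h^0(S^5)$, where $h^*$ is the twisted cohomology theory given by the fiberwise Whitehead spectrum. It vanishes over both hemispheres. By the Mayer--Vietoris sequence, $o=\partial o'$ for some $o'\in h^{-1}(S^4)$. The coefficients are constant over the upper hemisphere, hence over $S^4$. Subtracting a class which extends over this hemisphere, we may assume that $o'$ is reduced. As $\Sigma z$ is stably trivial, $(\Sigma z)^*o'=0$. So the obstruction $\partial(\Sigma z)^*o'$ for $E_z$ vanishes.
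\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Choose an odd prime $\ell$ which does not divide $\chi(P)$. By Lemma \ref{degree} it does not divide $\delta$. For each $j$, Proposition \ref{app} provides a stably trivial map $z\colon K\to S^3$ with $\delta\cdot\Sigma^jz\ne0$. By Lemma \ref{smoothable}, the fibration $E_z$ satisfies (1). By Lemma \ref{lower}, every compact model of $E_z\times P$ has fiber dimension $d>(j-N_0-4)/4$. The estimates for $\dim K$ in Proposition \ref{app} give both versions of (2), once $j$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Let $Q_0$ be a regular neighborhood of $X$ in the interior of $D^q$, for large $q$. Put $Q:=Q_0\times D^q$ and $Y:=\partial Q$. Represent the clutching map of $E$ by a smooth family of maps $\varphi_k\colon Q_0\to\inte Q_0$, with $k\in S^4$. For small $\varepsilon>0$, the maps
\[g_k(x,v):=(\varphi_k(x)+\varepsilon v,\ x)\]
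are embeddings of $Q$ into its interior, and they represent the same family of homotopy equivalences. Their complements are $h$-cobordisms on $Y$, each of which is trivial since $\mathrm{Wh}(\ZZ/2)=0$. So they define a class $\eta\in\pi_4\calH(Y)$.

Let $z$ be as in Proposition \ref{app}(2), for $\ell=3$, and consider $\eta\circ\Sigma z$. This class is stably trivial, because the stable $h$-cobordism space is an infinite loop space \cite{WJR}. Suppose that it vanishes in $\calH(Y\times I^j)$. Then $Q\times I^j$ is obtained from $g_k(Q)\times I^j$ by attaching a collar, continuously in the parameter. So the clutching map of $E_z$ is homotopic to a family of homeomorphisms of $Q\times I^j$. By Lemma \ref{lower}, with $P$ a point, we get $2\cdot\Sigma^{N_0+4(2q+j)+4}z=0$. For a given $j$, we can choose $z$ so that this fails.
\end{proof}

\appendix
\section{Stably trivial maps which survive many suspensions}

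The family in part (2) below is a known unstable companion of the image of $J$, see \cite{Gr}. The computation in part (1) is of the kind familiar from the Kahn--Priddy theorem \cite{KP}. We give proofs of the precise statements that we need.

\begin{prop}\label{app}
Let $\ell$ be an odd prime and $j\ge1$. There is a stably trivial map $z\colon K\to S^3$ such that $\delta\cdot\Sigma^jz\ne0$ for all integers $\delta$ prime to $\ell$. We may take $K$ to be
\begin{enumerate}
\item a connected finite complex of dimension at most $2\ell^2(j+3)+3$, or
\item a sphere of dimension at most $2\ell^{j+1}$.
\end{enumerate}
\end{prop}

Put $q:=2\ell-2$. We use Toda's elements $\alpha_i\in\pi_{qi+2}(S^3)$ of order $\ell$ \cite[Chapter XIII]{To}. Their complex $e$-invariants have $\ell$-adic valuation $-1$ \cite[\S\S11--12]{Ad}. The element $\alpha_1\in\pi_{2\ell}(S^3)$ is detected by the Steenrod power $\calP^1$. Stably it generates the $\ell$-torsion of its stem and lies in the image of $J$.

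\begin{proof}[Proof of (1)]
Let $M:=\ell^2(j+3)$. The spectrum $\CP^M_{-1}$ has an attaching map which gives a stable map $t\colon\Sigma\CP^M\to S^0$. We have $\calP^1x^{-1}=-x^{\ell-2}$, where $x$ is the generator of degree $2$.

There is a map $(S^2)^{\ell-2}\to\CP^{\ell-2}$ of degree $(\ell-2)!$, and the top cell of its source splits off after one suspension. So there is a map $a_0\colon S^{2\ell-3}\to\Sigma\CP^M$ whose degree is prime to $\ell$. After multiplying $a_0$ by an integer prime to $\ell$, we have $ta_0=\alpha_1$ stably. Put
\[S:=S^{2\ell},\qquad A:=\Sigma^4\CP^M,\qquad a:=\Sigma^3a_0\colon S\to A.\]
The homotopy fiber $\Phi$ of $a$ is simply connected and of finite type. Let $K$ be a finite $(2M+3)$-skeleton of $\Phi$, and let $w\colon K\to S$ be the projection. We put $z:=\alpha_1w$. This is stably trivial, since $aw$ is nullhomotopic and $\alpha_1$ factors stably through $a$.

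The fiber sequence gives a map $\Sigma\Omega A\to S\cup C\Phi$. By naturality, its restriction along $\Sigma\Omega a$ is, up to sign, the evaluation $\Sigma\Omega S\to S$ followed by the inclusion. Since $a$ is a suspension, the standard sections $A\to\Sigma\Omega A$ and $S\to\Sigma\Omega S$ are compatible. By cellular approximation we obtain a map $A\to S\cup_wCK$ whose composite with $a$ is the inclusion of $S$, up to sign.

Suppose that $\delta\cdot\Sigma^jz=0$. Then $\delta\cdot\Sigma^j\alpha_1$ extends over $\Sigma^j(S\cup_wCK)$. So there is a map $g\colon\Sigma^jA\to S^{j+3}$ with $g\circ\Sigma^ja=\pm\delta\cdot\Sigma^j\alpha_1$. Let $u$ be the bottom class in the mod $\ell$ cohomology of the mapping cone of $g$. Suppressing suspensions, write
\[\calP^iu=c_i\,x^{i(\ell-1)-1}\qquad(i\ge1).\]
Then $c_1\ne0$. For $e:=i(\ell-1)-1$, the Adem relation reads
\[\calP^e\calP^i=\pm\calP^{\ell i-1}+\sum_{1\le k<i}b_k\,\calP^{\ell i-1-k}\calP^k\]
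with certain coefficients $b_k$. Apply it to $u$. The terms of the sum vanish, because $\calP^nx^{n'}=0$ for $n>n'$, and $\ell i-1-k>k(\ell-1)-1$ for $k<i$. The left-hand side gives $c_i\,x^{\ell e}$. Hence $c_{\ell i-1}=\pm c_i$ whenever $\ell e\le M$.

Starting from $i=1$, we find an $i$ with $(j+3)/2<i\le\ell(j+3)/2$ and $\calP^iu\ne0$. This is impossible, since $u$ has degree $j+3$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $i:=\ell^j$ and
\[z:=\alpha_1\circ\Sigma^{2\ell-3}\alpha_{i-1}\in\pi_{qi+1}(S^3).\]
Stably we have $\alpha_1=J(y)$ with $y\in\pi_{q-1}(SO)$. Since $\alpha_{i-1}$ is defined on $S^{q-1}$, the stable class of $z$ is $\pm J(y\circ\alpha_{i-1})$. This is zero, because $\pi_*(SO)$ has no odd torsion.

As $\ell z=0$, it remains to show that $\Sigma^jz\ne0$. Otherwise $z$ vanishes on $S^{2n}$ for some $n\le j+1$. Then there is a complex with cells in dimensions $2n$, $2n+q$ and $2n+qi$, in which consecutive cells are attached by $\alpha_1$ and $\alpha_{i-1}$. Its reduced $K$-theory has a basis $\xi_0,\xi_1,\xi_2$ with Chern characters
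\[h_0+ah_1+ch_2,\qquad h_1+bh_2,\qquad h_2.\]
Here the $h_k$ are the cohomology generators, and $v(a)=v(b)=-1$ for the $\ell$-adic valuation $v$. With $\rho:=k^{\ell-1}$, the coefficient of $\xi_2$ in the Adams operation $\psi^k\xi_0$ is
\[k^n\bigl(c(\rho^i-1)-ab(\rho-1)\bigr),\]
and this must be an integer.

For $k=1+\ell$ we have $v(\rho-1)=1$ and $v(\rho^i-1)=1+j$. Integrality forces $v(c)=-2-j$. For $k=\ell$, both $\rho-1$ and $\rho^i-1$ are prime to $\ell$, so the coefficient has valuation $n-2-j$. This is negative, a contradiction.
\end{proof}

\end{document}
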